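\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\CT}{CT}
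\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum spectral curves in dimensions two and three]
{Quantum spectral curves for the Gromov-Witten theory of toric Fano surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that quantum curves exist for the all-genus Gromov-Witten theory of $\bP^2$, of $\bP^3$ and, at generic K\"ahler parameters, of every smooth toric Fano surface and threefold. The spectral curves are unions of graphs of periods of K3 surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that \emph{quantum curves} exist for the Gromov-Witten theory of compact targets of dimension two and three. According to \cite{ADKMV,GS}, a one-variable specialization of an all-genus partition function, called the wave function, should solve a linear equation whose symbol comes from genus zero. Dunin-Barkowski, Mulase, Norbury, Popolitov and Shadrin \cite{DMNPS} proved this for $\bP^1$. Their operator
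\begin{equation}\label{eq:P1}
e^{\hbar\, d/dx}+e^{-\hbar\, d/dx}-x
\end{equation}
has infinite order, and its symbol is an entire function on $\bC^2$. We prove that the wave functions of $\bP^2$ and $\bP^3$ are also annihilated by operators with entire symbols.

\subsection{Spectral curves beyond dimension one}

The operator \eqref{eq:P1} was later related to the Toda lattice \cite{DYZ}. Quantum curves have been obtained from the topological recursion for large classes of algebraic curves \cite{BE,EGMO}, for certain mirror curves of toric Calabi-Yau threefolds \cite{GZ}, and for some curves with infinitely many ramification points \cite{Wel}. In all these works the spectral curve is part of the input.

The mirror of $\bP^n$ has dimension $n$. For $n\ge2$ the sheets of a spectral curve are replaced by a local system of periods with infinite monodromy \cite{Dub,Mil14,Mil19}; see \cite{DNOPS} for the problem of assembling such periods into a curve. The Lax operators of \cite{EHX} and the quantum curves of \cite{FIMS} describe the genus zero invariants of $\bP^n$. We know of no published quantum curve for the all-genus theory of a Fano manifold of dimension greater than one.

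\subsection{Main theorem}

Let $X$ be a smooth toric Fano variety of dimension $n=2$ or $3$, and let $\omega$ be the class of a point. We fix $q\in\operatorname{Hom}(H_2(X,\bZ),\bC^*)$. The bracket $\la\;\ra_{g,k}$ denotes the connected descendant invariants, summed over the degrees $d$ with the weights $q^d$. Put
\begin{equation}\label{eq:tb}
t_b(x)=-(2\pi)^{\frac{n-1}{2}}\,\Gamma\!\left(b+\tfrac{n+1}{2}\right)x^{-b-\frac{n+1}{2}},\qquad b\ge0.
\end{equation}
Let $t_{-2}=2\pi\sqrt{2x}$ if $n=2$ and $t_{-2}=2\pi\log x$ if $n=3$. Thus $t_{b+1}=-t_b'$ and $t_0=t_{-2}''$. The \emph{wave function} of $X$ is
\begin{equation}\label{eq:Psi}
\Psi(x,\hbar)=\exp\Bigg(\frac{t_{-2}(x)}{\hbar}+\sum_{g\ge0,\,k\ge1}\frac{\hbar^{2g-2+k}}{k!}
\Big\langle\Big(\sum_{b\ge0}t_b(x)\tau_b(\omega)\Big)^{k}\Big\rangle_{g,k}\Bigg).
\end{equation}
For $n=1$, formula \eqref{eq:tb} gives the coefficients $-b!/x^{b+1}$ of \cite{DMNPS}. We shall see that each $(g,k)$ term converges for large $x$. By an \emph{operator} we mean a formal series
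\begin{equation}\label{eq:P}
P=\sum_{j\ge0}\hbar^jP_j\Big(x,\hbar\frac{d}{dx}\Big),\qquad P_j(x,y)\ \text{entire on}\ \bC^2,
\end{equation}
with the derivatives placed on the right. Its \emph{semi-classical limit} is $P_0$.

To describe the spectral curve, let $r_j$ generate the rays of the fan of $X$, and let $X_j$ be the corresponding divisors. The mirror of $X$ is the Laurent polynomial $W_0=\sum_ja_jw^{r_j}$, where $\prod_ja_j^{X_j\cdot d}=q^d$ for all $d$. We set
\begin{align*}
W&=W_0, & \Omega&=\tfrac{dw_1}{w_1}\wedge\tfrac{dw_2}{w_2}\wedge\tfrac{dw_3}{w_3} &&\text{on }(\bC^*)^3 &&\text{if }n=3,\\
W&=W_0+\half w_3^2, & \Omega&=\tfrac{dw_1}{w_1}\wedge\tfrac{dw_2}{w_2}\wedge dw_3 &&\text{on }(\bC^*)^2\times\bC &&\text{if }n=2.
\end{align*}
A smooth fiber $W^{-1}(x)$ compactifies to a K3 surface $Y_x$. Its homology contains the lattice $L$ spanned by the vanishing cycles, and the class $T$ of a torus with $T^2=0$, defined in Section~\ref{sec:K3}. For $v\in H_2(Y_x,\bZ)$ let
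\[
y_v(x)=\frac1{2\pi}\int_v\frac{\Omega}{dW}.
\]
We define $\Sigma\subset\bC^2$ as the closure of the set
\begin{equation}\label{eq:Sigma}
\big\{(x,y_v(x))\;:\;v\in T+L,\ \ v^2\ge0\big\}.
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Assume that the quantum multiplication by $c_1(X)$ has distinct eigenvalues. This holds for generic $q$, and for all $q$ if $X=\bP^2$ or $\bP^3$.
\begin{enumerate}
\item The set $\Sigma$ is a closed analytic curve, and there is an operator $P$ with $P_0\ne0$ such that
\begin{equation}\label{eq:QC}
P\,\Psi(x,\hbar)=0.
\end{equation}
More precisely, there is a family of such operators whose semi-classical limits have $\Sigma$ as their common zero locus.
\item If $P$ satisfies \eqref{eq:QC} and $P_0\neq0$, then $P_0$ is not a polynomial in $y$, and it vanishes on graphs $y=y_v(x)$ with $v\in T+L$ and $v^2$ arbitrarily large.
\item Let $X=\bP^2$ or $\bP^3$ and $q=1$. Multiply $t_{-2},t_0,t_1,\dots$ in \eqref{eq:Psi} by a complex number $c$. The resulting series is annihilated by a nonzero operator if and only if $c\in\bZ$.
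\end{enumerate}
\end{theorem}

\begin{remark}
The leading term of $\hbar\,d\log\Psi/dx$ is $y_T$. For $\bP^2$ at $q=1$ the analytic continuation of its graph has the modular parametrization
\begin{equation}\label{eq:modular}
x=\frac{E_4}{4\eta^8},\qquad y=2\sqrt2\,\pi\,\eta^4 ,
\end{equation}
which takes the place of $x=z+1/z$, $y=\log z$. All branches of this curve have $v^2=0$. By part (2), quantization forces classes of positive square into the semi-classical limit as well. Nothing of this kind happens for $\bP^1$.
\end{remark}

\begin{remark}
Part (3) shows that \eqref{eq:QC} is not a consequence of the size of the class \eqref{eq:P}. For every $c\ne0$ the entire function $P_0(x,y/c)$ solves the equation to leading order, but an all-order equation exists only for integer $c$. The powers of $2\pi$ in \eqref{eq:tb} are therefore essential.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} is an existence theorem. We construct a canonical sheaf of ideals of operators, but we have no closed formula like \eqref{eq:P1} for its sections. Our general criterion, Theorem~\ref{thm:criterion}, applies in any dimension. We do not know whether $\bP^n$ has a quantum curve for $n\ge4$.
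\end{remark}

\subsection{Turning points, integrality, and the Hodge index theorem}

The coefficients of $\Psi$ have singularities of growing order at the critical values of $W$, which are the turning points. An operator with a holomorphic symbol must absorb all of them. We show that this is locally possible exactly when one number is an integer. For a toric target that number is the intersection of $v$ with the vanishing cycle.

If the integer is $\pm1$, the turning point is of Airy type. A larger integer ties $\Psi$ to further WKB series, whose exponents are intermediate lattice vectors, and these have turning points of their own. The main step is to find a family of series that is closed under this process. All its members have $v^2\ge0$, so the Hodge index theorem prevents their graphs from accumulating. Cartan's Theorem B then turns the local equations into global ones.

Several ingredients are borrowed. The passage from the KdV hierarchy to a bilinear identity at a turning point (Lemma~\ref{lem:Hirota}) is Givental's \cite{Giv03}. Our series are expectation values of fields of a lattice vertex algebra, in the spirit of Bakalov and Milanov \cite{BM}, with the phase factors studied in \cite{Mil15}. The finiteness argument is the one used by Bridgeland for central charges on K3 surfaces \cite{Bri}.

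\subsection{Organization of the paper}

Section~\ref{sec:charges} defines wave functions for semisimple cohomological field theories and states the criterion. Section~\ref{sec:reduction} reduces the existence of a quantum curve to a local question, which is answered in Section~\ref{sec:key}. Section~\ref{sec:converse} proves that integrality is necessary. In Section~\ref{sec:K3} we check the criterion for toric targets and obtain parts (1) and (2) of Theorem~\ref{thm:main}. Section~\ref{sec:Pn} treats projective spaces and proves part (3).

\section{Wave functions of a semisimple theory}\label{sec:charges}

In this section we formulate the general result behind Theorem~\ref{thm:main}. Let $C_{g,k}$ be a homogeneous cohomological field theory on a complex vector space $H$, with metric $(\;,\;)$ and unit $\one$. Let $U$ be the multiplication by the Euler field. Let $\theta$ be the skew-symmetric grading operator, with the sign for which $\theta=n/2-p$ on $H^{2p}(X)$ in Gromov-Witten theory. We assume that $U$ has distinct eigenvalues $u_1,\dots,u_N$. We choose orthonormal eigenvectors $e_i$ and put $\rho_i=(e_i,\one)\ne0$.

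\subsection{Some results from \cite{Giv01,Tel}}

For $s=\sum s_kz^k\in H[[z]]$ define
\[
\cA(s)=\exp\sum_{\substack{k\ge1\\2g-2+k>0}}\frac{\hbar^{2g-2+k}}{k!}\int_{\Mbar_{g,k}}C_{g,k}\big(s(\psi_1),\dots,s(\psi_k)\big).
\]
Each coefficient of this series in $\hbar$ is a polynomial in finitely many $s_k$. Writing $\partial_a$ for the derivative in the direction $a$, the string equation is
\begin{equation}\label{eq:string}
\partial_{\one}\cA=\hbar\Big(\partial_{[s/z]_+}+\half(s_0,s_0)+\mathrm{const}\Big)\cA .
\end{equation}

Let $R(z)=1+R_1z+\cdots$ be the solution of $[R_{l+1},U]=(l-\theta)R_l$. It satisfies $R^*(-z)R(z)=1$. Define $V_{kl}$ and $\Delta$ by
\[
\sum_{k,l}V_{kl}z^kz'^{\,l}=\frac{1-R(z)^{-1}R(-z')}{z+z'},\qquad
\Delta=\frac12\sum_{i,j,k,l}(e_i,V_{kl}e_j)\frac{\partial^2}{\partial\sigma^i_k\,\partial\sigma^j_l},
\]
where $\sigma=\sum\sigma^i_kz^ke_i$. Let $Z(\bt;\hbar)=\exp\sum_g\hbar^{2g-2}F_g(\bt)$ be the Witten-Kontsevich partition function, with $\bt=\sum\bt_kz^k$. Put $\hbar_i=\hbar/\rho_i$ and
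\[
\bt^i=z-\frac{z}{\rho_i}\big(R(z)^{-1}\one,e_i\big)\in z^2\bC[[z]],\qquad
\cA_i(\sigma^i)=\frac{Z(\bt^i+\hbar_i\sigma^i;\hbar_i)}{Z(\bt^i;\hbar_i)} .
\]
For dimensional reasons $\cA_i$ is a power series in $\hbar$ with polynomial coefficients. The Givental-Teleman theorem, in the conventions of \cite{PPZ}, says that up to a factor in $1+\hbar\,\bC[[\hbar]]$ we have
\begin{equation}\label{eq:GT}
\cA(s)=\Big(e^{\Delta}\prod_i\cA_i(\sigma^i)\Big)\Big|_{\sigma=R^{-1}s}.
\end{equation}

\subsection{Charges}

Let $B$ be the complement in $\bC$ of disjoint rays that start at the points $u_i$. A \emph{charge} $\lambda$ is a pair of holomorphic functions $I_\lambda\colon B\to H$ and $y_\lambda\colon B\to\bC$ such that
\begin{equation}\label{eq:ODE}
(x-U)I_\lambda'=(\theta-\half)I_\lambda,\qquad y_\lambda'=(I_\lambda,\one).
\end{equation}
The first equation is Dubrovin's second structure connection \cite{Dub}, a Fuchsian system. It implies that
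\[
(\lambda|\mu)=\big(I_\lambda,(x-U)I_\mu\big)
\]
does not depend on $x$. This pairing is nondegenerate on the space of solutions $I$.

Near $u_i$ put $\zeta=\sqrt{2(x-u_i)}$. We write $\partial=d/dx$, and we let $\partial^{-1}$ act termwise on odd series in $\zeta$. The recursion for $R$ shows that
\begin{equation}\label{eq:beta}
I_{\beta_i}=2\sum_{l\ge0}(-1)^lR_le_i\;\partial^{-l}\zeta^{-1},\qquad y_{\beta_i}=\partial^{-1}(I_{\beta_i},\one)=2\rho_i\zeta+\cdots
\end{equation}
solves \eqref{eq:ODE}. The series converge because the singularity is regular. They define a charge $\beta_i$ with $(\beta_i|\beta_i)=2$.

The residue of the system at $u_i$ has rank one and trace $-\half$. Hence every charge is a multiple of $\beta_i$ plus a charge that is holomorphic at $u_i$. The latter is orthogonal to $\beta_i$, since the pairing is constant and odd in $\zeta$. It follows that $\beta_i^\perp$ consists of the charges holomorphic at $u_i$, and that the monodromy around $u_i$ is the reflection
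\begin{equation}\label{eq:reflection}
\lambda\longmapsto\lambda-(\lambda|\beta_i)\beta_i .
\end{equation}

For two charges consider the form
\begin{equation}\label{eq:theta}
\vartheta_{\lambda\mu}(x,x')=\frac{\big(I_\lambda(x),(x'-U)I_\mu(x')\big)\,dx-\big(I_\lambda(x),(x-U)I_\mu(x')\big)\,dx'}{x-x'} .
\end{equation}
It is closed by \eqref{eq:ODE}, and it is symmetric under $(\lambda,x)\leftrightarrow(\mu,x')$. Both pairings in the numerator equal $(\lambda|\mu)$ on the diagonal. Therefore
\[
\vartheta_{\lambda\mu}=(\lambda|\mu)\,d\log(x-x')+dG_{\lambda\mu},
\]
with $G_{\lambda\mu}$ holomorphic on $B\times B$. The function $G_{\lambda\mu}$, and likewise any primitive of $\vartheta_{\lambda\mu}$, satisfies
\begin{equation}\label{eq:transport}
(\partial_x+\partial_{x'})G_{\lambda\mu}=-\big(I_\lambda(x),I_\mu(x')\big).
\end{equation}
Fix $x_*\in B$, normalize $G_{\lambda\mu}(x_*,x_*)=0$, and put
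\[
S_\lambda(x)=\int_{x_*}^xy_\lambda\,dx,\qquad f_\lambda(x)=\sum_{k\ge0}(-z)^k\partial^kI_\lambda(x).
\]

\begin{definition}
The \emph{wave function of the charge} $\lambda$ is
\[
\Psi_\lambda(x)=\exp\Big(\frac{S_\lambda(x)}{\hbar}+\frac12G_{\lambda\lambda}(x,x)\Big)\,\cA\big(f_\lambda(x)\big).
\]
\end{definition}

Another choice of the primitives $S$ and $G$ multiplies $\Psi_\lambda$ by $\exp(c/\hbar+c')$ with $c,c'\in\bC$. We call such factors \emph{constants}. They do not affect linear equations.

\subsection{The criterion}

Let $Q=\sum_i\bZ\beta_i$. We call a charge $\alpha$ \emph{integral} if all the numbers $(\alpha|\beta_i)$ and $(\beta_i|\beta_j)$ are integers. In this case
\[
\delta(\lambda)=\half(\alpha|\alpha)-\half(\lambda|\lambda)
\]
is an integer for each $\lambda\in\alpha+Q$, and the set
\[
\Lambda=\{\lambda\in\alpha+Q:\ \delta(\lambda)\ge0\}
\]
is invariant under the monodromy. We call $\Lambda$ \emph{locally finite} if every point of $\bC^2$ has a neighborhood that meets the graph of $y_\lambda$ for only finitely many $\lambda\in\Lambda$. The closure $\Sigma_\Lambda$ of the union of these graphs is then an analytic curve, since locally it is a finite union of graphs of holomorphic functions of $x$ or of $\zeta$.

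\begin{theorem}\label{thm:criterion}
Let $\alpha$ be a charge.
\begin{itemize}
\item[(a)] If $\alpha$ is integral and $\Lambda$ is locally finite, then $\Psi_\alpha$ is annihilated by a family of operators whose semi-classical limits have $\Sigma_\Lambda$ as their common zero locus.
\item[(b)] Suppose that a nonzero operator $P$ annihilates $\Psi_\alpha$. Then for every $\lambda$ in the monodromy orbit of $\alpha$ and every $i$, the number $m=(\lambda|\beta_i)$ is an integer. Moreover, $P_0$ vanishes on the graph of $y_{\lambda-j\beta_i}$ for each integer $j$ between $0$ and $m$.
\end{itemize}
\end{theorem}

The hypotheses of (a) involve only genus zero data.

\section{Reduction to a local problem}\label{sec:reduction}

Here we show that local equations of a suitable kind can be replaced by global ones. Let $\cD=\cO_{\bC^2}[[\hbar]]$, with the product
\[
P\star P'=\sum_{k\ge0}\frac{\hbar^k}{k!}\,\partial_y^kP\,\partial_x^kP' .
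\]
Its global sections are the operators \eqref{eq:P}. It is a coherent sheaf of rings \cite[Theorem 1.2.5]{KS}.

A \emph{WKB series} is an expression $\psi=a\,e^{S/\hbar}$, where $S(x)$ is holomorphic and $a$ is a formal Laurent series in $\hbar$ with holomorphic coefficients. Its \emph{graph} is the curve $y=S'(x)$. Near the graph, division order by order in $\hbar$ gives a unique $b(x,\hbar)$ with $P\star a\equiv b$ modulo the left ideal generated by $y-S'$. We set $P\psi=b\,e^{S/\hbar}$. This is the usual action, with $y=\hbar\,d/dx$. Each coefficient of $b$ involves finitely many derivatives of the $P_j$, restricted to the graph. In particular, an equation $P\psi=0$ persists under analytic continuation. If $\psi\ne0$, it forces $P_0$ to vanish on the graph.

The \emph{annihilator} of a set of multivalued WKB series is the sheaf of left ideals $\cI\subset\cD$ formed by the local sections that kill every branch of every series, wherever the action is defined. Let $\cJ\subset\cO_{\bC^2}$ be the image of $\cI$ under $P\mapsto P_0$.

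\begin{definition}
Let $D$ be a disc with center $x_0$. Multivalued WKB series $\psi_1,\dots,\psi_r$ on $D\setminus\{x_0\}$ form a \emph{regular block} if
\[
(\psi_1,\dots,\psi_r)=\hbar^{-M}\,c\,\Phi,\qquad \Phi=K\,\diag\big(e^{S_1/\hbar},\dots,e^{S_r/\hbar}\big),
\]
where $K$ is an invertible matrix of power series in $\hbar$, and both the row $c$ and the matrix $A=\hbar\Phi'\Phi^{-1}$ have entries in $\cO(D)[[\hbar]]$.
\end{definition}

A single WKB series that is holomorphic on all of $D$ is a regular block, with $K=1$.

\begin{lemma}\label{lem:block}
The annihilator of a regular block is coherent on $D\times\bC$.
\end{lemma}

\begin{lemma}\label{lem:Cartan}
Suppose that an annihilator $\cI$ is coherent on $\bC^2$. Then the semi-classical limits of its global sections generate $\cJ$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Consider the coherent module of rows $\cE=\cD^r/\cD^r\star(y-A)$. We claim that the annihilator is the kernel of the map $\cD\to\cE$, $P\mapsto P\star c$.

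Away from $x_0$, every branch of $K$ satisfies $(y-A)\star K=K\star(y-\diag S_j')$. Right multiplication by $K$ therefore identifies $\cE$ with $\bigoplus_j\cD/\cD\star(y-S_j')$, and it sends $P\star c$ to $(\hbar^MP\psi_j)_j$. This proves the claim for $x\ne x_0$.

It remains to show that a section of $\cE$ that vanishes for $x\neq x_0$ is zero. Represent it by a row $p$. For $x\ne x_0$ we have locally $p=b\star(y-A)$. The row $b$ is unique, because $\det(y-A_0)$ is not identically zero. Where this determinant does not vanish, $y-A$ is invertible, so $b$ extends there. Thus $b$ is defined outside a finite set of points. Its coefficients extend across these points by Hartogs' theorem, and $p=0$ in $\cE$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Cartan}]
If $\hbar P\in\cI$, then $P\in\cI$. Hence $\cI/\hbar^m\cI$ embeds in $\cD/\hbar^m\cD$, and there are exact sequences
\[
0\longrightarrow\cJ\longrightarrow\cI/\hbar^{m+1}\cI\longrightarrow\cI/\hbar^m\cI\longrightarrow0 .
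\]
The ideal $\cJ$ is locally finitely generated, so $H^1(\bC^2,\cJ)=0$ by Cartan's Theorem B. A global section of $\cJ$ therefore lifts successively to all $\cI/\hbar^m\cI$. The limit is an operator that kills the given series modulo every power of $\hbar$, so it is a section of $\cI$. By Cartan's Theorem A, the global sections generate $\cJ$.
\end{proof}

\section{Key local argument}\label{sec:key}

In this section we embed $\Psi_\alpha$ in a family that splits into regular blocks at each turning point. This proves Theorem~\ref{thm:criterion}(a).

Let $\lambda[x]^{(l)}$ stand for the operation of evaluating at the charge $\lambda$ and taking the $l$-th derivative at $x$. We omit the superscript when $l=0$. For a finite sum $J$ of such symbols, define $S(J)$ and $f(J)$ by linearity and $G(J,J)$ by bilinearity. Put
\[
\Psi(J)=\exp\Big(\frac{S(J)}{\hbar}+\frac12G(J,J)\Big)\,\cA\big(f(J)\big),
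\]
so that $\Psi_\lambda(x)=\Psi(\lambda[x])$. Now expand
\begin{equation}\label{eq:derived}
\Psi\Big(\lambda[x]+\sum_{l\ge1}\gamma_l[x]^{(l)}\Big)
\end{equation}
in linear coordinates of the charges $\gamma_1,\gamma_2,\dots$. We give the coordinates of $\gamma_l$ the \emph{level} $l$. The coefficient of each monomial is a WKB series with exponent $S_\lambda$. We call it a \emph{derived wave function} of charge $\lambda$, and its level is that of the monomial.

\begin{proposition}\label{prop:coherent}
Let $\alpha$ be integral and let $\Lambda$ be locally finite. Let $\cS$ be the set of derived wave functions of charge $\lambda\in\Lambda$ and level at most $\delta(\lambda)$. Then the annihilator of $\cS$ is coherent on $\bC^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(a)]
The set $\cS$ contains $\Psi_\lambda$ for every $\lambda\in\Lambda$, including $\lambda=\alpha$. Hence all sections of $\cJ$ vanish on $\Sigma_\Lambda$. Off this curve the annihilator is $\cD$. Now apply Lemma~\ref{lem:Cartan}.
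\end{proof}

To prove the proposition we fix $i$ and drop it from $u_i$, $e_i$ and $\beta_i$. Let $D$ be a disc around $u$ that contains no other $u_j$ and no zero of $y_\beta/\zeta$. We write $I(\zeta)$, $f(\zeta)$ and $S(\zeta)=\partial^{-2}(I,\one)$ for the functions attached to the charge $\beta/2$. All three are odd in $\zeta$.

\subsection{A bilinear identity}

For $s\in H[[z]]$ define the formal series
\[
\ell(s;\zeta)=-\sum_{k\ge0}\big(s_k,\partial^{-k-1}I(\zeta)\big),\qquad
\chi(\zeta;s)=e^{S(\zeta)/\hbar+\ell(s;\zeta)}\,\cA\big(s+f(\zeta)\big).
\]

\begin{lemma}[cf.\ \cite{Giv03}]\label{lem:Hirota}
For all $s$ and $s'$ we have
\[
\frac{\chi(\zeta;s)\chi(-\zeta;s')-\chi(-\zeta;s)\chi(\zeta;s')}{\zeta}\in\bC[[x-u,\hbar]] .
\]
\end{lemma}

\begin{proof}
Put $a_k=\partial^{-k-1}\zeta^{-1}=\zeta^{2k+1}/(2k+1)!!$ and
\[
\phi=\sum_{k\ge0}(-z)^k\partial^k\zeta^{-1}=\sum_{k\ge0}\frac{(2k-1)!!\,z^k}{\zeta^{2k+1}} .
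\]
By \cite{Kon}, $Z$ is a tau function of the KdV hierarchy. In terms of
\[
\chi^{Z}(\zeta;\bt)=\exp\Big(-\frac1{\hbar_i}\sum_k(\bt_k-\delta_{k,1})a_k\Big)Z(\bt+\hbar_i\phi;\hbar_i),
\]
the Hirota equations say that the odd part of $\chi^Z(\zeta;\bt)\chi^Z(-\zeta;\bt')$ contains no negative powers of $\zeta$. Substitute $\bt=\bt^i+\hbar_i\sigma^i$, divide by $Z(\bt^i;\hbar_i)$, and multiply by the remaining factors $\cA_j$. By \eqref{eq:beta} the result is
\[
F(\zeta;\sigma)=e^{S(\zeta)/\hbar-\sum_ka_k\sigma^i_k}\;\cA_i(\sigma^i+\phi)\prod_{j\ne i}\cA_j(\sigma^j).
\]
So the odd part of $F(\zeta;\sigma)F(-\zeta;\sigma')$ has no pole. Its coefficients in $\hbar$ and $\zeta$ are polynomials in $\sigma$ and $\sigma'$. Hence $e^\Delta F$ has the same property.

We compute $e^\Delta F$ at $\sigma=R^{-1}s$. Formula \eqref{eq:beta} can be written as
\[
f=\Big[R(z)\Big(\phi+\sum_{l\ge0}(-z)^{-l-1}a_l\Big)e\Big]_+ .
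\]
Since $\sum_lz'^{\,l}(-z)^{-l-1}=-1/(z+z')$, the definition of $V_{kl}$ gives
\[
R^{-1}f=\phi\,e-\sum_{k,l}z^ka_lV_{kl}\,e .
\]
The identity $R^*(-z)R(z)=1$ gives $-\sum_ka_k\sigma^i_k=\ell(s;\zeta)$. Moving $e^\Delta$ past the exponential in $F$ shifts $\sigma$ by $-\sum z^ka_lV_{kl}e$. By \eqref{eq:GT}, and up to the factor omitted there,
\[
(e^\Delta F)(\zeta;R^{-1}s)=\exp\Big(\frac12\sum_{k,l}(e,V_{kl}e)a_ka_l\Big)\,\chi(\zeta;s).
\]
The first factor on the right is an invertible even power series in $\zeta$, and the lemma follows.
\end{proof}

\subsection{Several copies of $\beta/2$}

We need the local form of the two-point functions. Both $I\,dx$ and $(x-U)I$ are holomorphic and odd in $\zeta$. Formula \eqref{eq:theta} then yields three facts.

(i) Let $\nu\in\beta^\perp$. The numerator of $\vartheta_{\nu,\beta/2}(x',x)$ vanishes on the smooth curve $x'=u+\zeta^2/2$. So this form is holomorphic in $(x',\zeta)$, and $G_{\nu,\beta/2}$ can be chosen holomorphic and odd in $\zeta$.

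(ii) The form $\vartheta_{\beta/2,\beta/2}$ is odd in $\zeta$ and in $\zeta'$. Away from the origin its only singularities are logarithmic poles along $\zeta'=\pm\zeta$, with residues $\pm\half$. By Hartogs' theorem,
\[
\vartheta_{\beta/2,\beta/2}=\frac12\,d\log\frac{\zeta'-\zeta}{\zeta'+\zeta}+dg(\zeta,\zeta'),
\]
where $g$ is holomorphic, symmetric, and odd in each variable. We may thus take $G_{\beta/2,\beta/2}=-\log(\zeta+\zeta')+g(\zeta,\zeta')$.

(iii) Let $\lambda$ be any charge and $x'\ne u$. Near $\zeta=0$, the primitive of $\vartheta_{\lambda,\beta/2}(x',x)$ that is odd in $\zeta$ equals $\ell(f_\lambda(x');\zeta)$. Indeed, both series satisfy \eqref{eq:transport}, and $\partial_x+\partial_{x'}$ is injective on odd series in $\zeta$, as one sees from the lowest term.

Put
\[
\psi_\pm(x;a)=\zeta^{-1/2}e^{g(\zeta,\zeta)/2}\,\chi(\pm\zeta;a\one),\qquad\psi_\pm=\psi_\pm(x;0).
\]
Up to constants, $\psi_\pm=\Psi_{\pm\beta/2}$. We have $\partial f=-[f/z]_+$ and $\ell(\one;\zeta)=-y_{\beta/2}$. Therefore \eqref{eq:string} and \eqref{eq:transport} give
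\[
\hbar\,\partial_x\psi_\pm(x;a)=\Big(-\frac{\partial}{\partial a}+\frac{\hbar a^2}{2}(\one,\one)+\hbar\cdot\mathrm{const}\Big)\psi_\pm(x;a).
\]
Differentiating Lemma~\ref{lem:Hirota} in $a$, we conclude that
\begin{equation}\label{eq:bracket}
\zeta^{-1/2}\Big(\chi(\zeta;s)\,(\hbar\partial)^l\psi_--\chi(-\zeta;s)\,(\hbar\partial)^l\psi_+\Big)\in\bC[[x-u,\hbar]]
\end{equation}
for all $l$ and $s$. In the same way, the $2\times2$ determinants formed from the rows $(\hbar\partial)^l(\psi_+,\psi_-)$ have no pole at $u$. Let
\[
\Phi(x)=\begin{pmatrix}\psi_+&\psi_-\\ \hbar\psi_+'&\hbar\psi_-'\end{pmatrix}.
\]
The leading term of $\det\Phi$ is $-e^{g(\zeta,\zeta)}y_\beta/\zeta$, so $\det\Phi$ is a unit of $\cO(D)[[\hbar]]$. By Cramer's rule, $\hbar\Phi'\Phi^{-1}$ has entries in $\cO(D)[[\hbar]]$.

Now let $J=\nu[x]+\sum_{l\ge1}\gamma_l[x]^{(l)}$ be a finite sum with $\nu,\gamma_l\in\beta^\perp$. For $\epsilon\in\{\pm1\}^k$ define
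\begin{equation}\label{eq:Theta}
\Theta_\epsilon=\prod_{\substack{j<j'\\ \epsilon_j=\epsilon_{j'}}}(x_j-x_{j'})\cdot\Psi\Big(J+\sum_{j=1}^k\frac{\epsilon_j\beta}{2}[x_j]\Big).
\end{equation}

\begin{lemma}\label{lem:key}
After each $\Theta_\epsilon$ is multiplied by a constant independent of the $\gamma_l$, we have
\[
(\Theta_\epsilon)_\epsilon=e^{S(J)/\hbar}\;c\cdot\Phi(x_1)\otimes\dots\otimes\Phi(x_k),
\]
where $c$ is a row of power series in $\hbar$ whose coefficients are holomorphic in $(x,x_1,\dots,x_k)\in D^{k+1}$ and in the $\gamma_l$.
\end{lemma}

\begin{proof}
Use the primitives from (i) and (ii). Then $h(\zeta_j)=G(J,\frac{\beta}{2}[x_j])$ is holomorphic and odd. Up to constants,
\[
\Theta_\epsilon=e^{S(J)/\hbar+G(J,J)/2}\prod_j\zeta_j^{-1/2}\cdot\Theta(\epsilon_1\zeta_1,\dots,\epsilon_k\zeta_k),
\]
where
\begin{multline*}
\Theta(\zeta_1,\dots,\zeta_k)=\prod_{j<j'}(\zeta_j-\zeta_{j'})\cdot\cA\Big(f(J)+\sum_jf(\zeta_j)\Big)\\
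\times\exp\Big(\sum_j\Big(\frac{S(\zeta_j)}{\hbar}+h(\zeta_j)\Big)+\frac12\sum_{j,j'}g(\zeta_j,\zeta_{j'})\Big).
\end{multline*}
We fix the constants by this formula and define $c$ by the identity in the lemma. Multiplying by $\Phi(x_j)^{-1}$ means forming the brackets \eqref{eq:bracket} with $l=0,1$ in the variable $\zeta_j$, with $\Theta$ in place of $\chi$, and dividing by $\pm\det\Phi(x_j)$. In such a bracket the factors $e^{\pm S(\zeta_j)/\hbar}$ cancel, and the result is even in $\zeta_j$. So the coefficients of $c$ are meromorphic, with poles at most on the divisors $x_j=u$.

It suffices to exclude a pole at a general point of such a divisor, say $x_1=u$. For $j>1$ we have
\[
(\zeta_j-\zeta_1)e^{g(\zeta_1,\zeta_j)}=(\zeta_j^2-\zeta_1^2)^{1/2}\exp\Big(\frac12\log\frac{\zeta_j-\zeta_1}{\zeta_j+\zeta_1}+g(\zeta_1,\zeta_j)\Big).
\]
By (iii) the exponent on the right is $\ell(f(\zeta_j);\zeta_1)$, and also $h(\zeta_1)=\ell(f(J);\zeta_1)$. As a function of $\zeta_1$, the series $\Theta$ is therefore an even holomorphic function times $\chi(\zeta_1;s)$, where $s=f(J)+\sum_{j>1}f(\zeta_j)$. This holds for either sign of each $\zeta_j$ with $j>1$. By \eqref{eq:bracket} there is no pole.
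\end{proof}

\subsection{Proof of Proposition~\ref{prop:coherent}}

Analytic continuation along a loop applies the monodromy to $\lambda$ and to the $\gamma_l$ in \eqref{eq:derived}, and multiplies the result by a constant. It preserves $\Lambda$, $\delta$ and the level. Hence every branch of a member of $\cS$ is a linear combination of members of $\cS$.

By local finiteness, only finitely many members of $\cS$ impose a condition near a given point of $\bC^2$. If the point does not lie over some $u_i$, each of them is a regular block, and Lemma~\ref{lem:block} applies. Suppose that the point lies over $u$. We shall divide $\cS$ into subsets, each with the same annihilator as a finite collection of regular blocks. This is enough, since a finite intersection of coherent ideals is coherent.

Use coordinates adapted to the decomposition $\beta^\perp\oplus\bC\beta$. Write $\lambda=\nu+m\beta/2$ with $\nu\in\beta^\perp$. Here $m=(\lambda|\beta)$ is an integer, because $\alpha$ is integral. Fix $\nu$, the parity of $m$, and a monomial $\mathfrak m$ in the $\beta^\perp$-coordinates of the $\gamma_l$. Since $\beta\in Q$, every $m$ of this parity gives an element of $\alpha+Q$. Monomials in the $\beta$-coordinates are indexed by partitions $\pi$. Let $F_{m,\pi}$ be the derived wave function of charge $\nu+m\beta/2$ attached to $\mathfrak m$ and $\pi$. The number
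\[
b=\delta(\nu+m\beta/2)+\frac{m^2}{4}-\operatorname{level}(\mathfrak m)
\]
does not depend on $m$. Our subset of $\cS$ is
\begin{equation}\label{eq:subset}
\Big\{F_{m,\pi}\;:\;\frac{m^2}{4}+|\pi|\le b\Big\}.
\end{equation}

Choose $k$ of the same parity as $m$, with $k\ge2b$ and $k^2\ge4b$. In \eqref{eq:Theta} put $x_j=x+\xi_j$, expand in the $\xi_j$, and take the coefficient of $\mathfrak m$. Let $m=\sum_j\epsilon_j$ and $p_l=\sum_j\epsilon_j\xi_j^l/(2\cdot l!)$. By Taylor's formula,
\[
J+\sum_j\frac{\epsilon_j\beta}{2}[x_j]=\Big(\nu+\frac{m\beta}{2}\Big)[x]+\sum_{l\ge1}(\gamma_l+p_l\beta)[x]^{(l)} .
\]
Up to a constant, the coefficient of $\mathfrak m$ in $\Theta_\epsilon$ is therefore
\begin{equation}\label{eq:expansion}
\prod_{\substack{j<j'\\ \epsilon_j=\epsilon_{j'}}}(\xi_j-\xi_{j'})\cdot\sum_\pi F_{m,\pi}\;p_{\pi_1}p_{\pi_2}\cdots .
\end{equation}
The product in front has degree $(k^2-2k+m^2)/4$. So the terms of degree at most $b+(k^2-2k)/4$ in $\xi$ involve exactly the $F_{m,\pi}$ listed in \eqref{eq:subset}. At least $k/2\ge b$ of the signs $\epsilon_j$ are equal, and hence the polynomials $p_{\pi_1}p_{\pi_2}\cdots$ with $|\pi|\le b$ are linearly independent. Every $m$ in \eqref{eq:subset} has $|m|\le k$ and occurs for some $\epsilon$. Thus the Taylor coefficients of \eqref{eq:expansion} in these degrees, for all $\epsilon$, have the same span as \eqref{eq:subset}.

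Now fix a monomial in $\xi$ and let $\epsilon$ vary. By Lemma~\ref{lem:key} and the regularity of $\hbar\Phi'\Phi^{-1}$, its $2^k$ coefficients form a row
\begin{equation}\label{eq:row}
\hbar^{-M}\,c(x,\hbar)\;e^{S_\nu/\hbar}\,\Phi(x)^{\otimes k},\qquad c\in\cO(D)[[\hbar]]^{2^k}.
\end{equation}
This is a regular block, which completes the proof.

\section{Necessity of integrality}\label{sec:converse}

We prove Theorem~\ref{thm:criterion}(b) by a scaling limit at a turning point. The limit is the wave function of charge $m\beta/2$ in the theory of a point,
\[
\varphi_m=\zeta^{-m^2/2}\,e^{m\zeta^3/3}\,Z(m\phi;1),\qquad m\in\bC .
\]
In the variable $t=2^{1/3}(x-u)$, the series $\varphi_{\pm1}$ solve the Airy equation $\varphi''=t\varphi$.

\begin{lemma}\label{lem:PII}
If $m\notin\bZ$, then $\varphi_m$ satisfies no nonzero linear differential equation over $\bC(t)$.
\end{lemma}

\begin{proof}
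For a positive integer $m$, Kontsevich's determinant formula \cite{Kon} reads
\[
\prod_{j<j'}(\zeta_j-\zeta_{j'})\prod_{j=1}^m\frac{e^{\zeta_j^3/3}}{\sqrt{\zeta_j}}\cdot Z\Big(\sum_j\phi(\zeta_j);1\Big)=\mathrm{const}\cdot\det\big(\varphi_1^{(l-1)}(t_j)\big)_{l,j=1}^m .
\]
Letting all the points coincide, we find that $\varphi_m$ is a multiple of $\det(\varphi_1^{(l+j)})_{l,j=0}^{m-1}$. By \cite{Oka,FW}, the logarithmic derivative $\sigma$ of this Airy determinant satisfies
\begin{equation}\label{eq:PII}
(\sigma'')^2+4\sigma'\big((\sigma')^2-t\sigma'+\sigma\big)=m^2 .
\end{equation}
The coefficients of $\sigma=\varphi_m'/\varphi_m=mt^{1/2}+\cdots$ are polynomials in $m$. Hence \eqref{eq:PII} holds for all complex $m$.

Up to scaling, \eqref{eq:PII} is the equation for the Hamiltonian of the second Painlev\'e equation with parameter $m-\half$. When $\sigma''\ne0$, the Hamiltonian and the corresponding Painlev\'e solution generate the same differential field over $\bC(t)$ \cite{Oka}. Umemura and Watanabe \cite{UW} proved that if the parameter is not in $\bZ+\half$, then every classical solution is rational. Classical functions include all elements of Picard-Vessiot extensions of $\bC(t)$. If $\varphi_m$ satisfied a linear equation, then $\sigma$ would lie in such an extension and would be rational. Its leading term $mt^{1/2}$ excludes this.
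\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(b)}

By analytic continuation, $P\Psi_\lambda=0$. In the notation of Section~\ref{sec:key}, write $\lambda=\nu+m\beta/2$ with $\nu\in\beta^\perp$, and put $y_0=y_\nu(u)$. Give $\zeta$, $y-y_0$ and $\hbar$ the weights $1$, $1$ and $3$. Then $x-u$ has weight $2$.

Consider the amplitude $e^{-S_\lambda/\hbar}\Psi_\lambda$. By \eqref{eq:transport}, $\exp\half G_{\lambda\lambda}(x,x)$ is $\zeta^{-m^2/2}$ times a unit. The $(g,k)$ term of $\log\cA(f_\lambda)$ has a pole in $\zeta$ of order at most
\[
2(3g-3+k)+k=3(2g-2+k).
\]
Only the leading part $m\phi\,e$ of $f_\lambda$ and the degree zero part $\rho_i^{2-2g-k}$ of $C_{g,k}(e,\dots,e)$ contribute to this order. So the lowest weight part of the amplitude, taken at $\hbar_i=1$, is a nonzero multiple of the amplitude of $\varphi_m$.

On amplitudes, $y-y_0$ acts as $\hbar\partial+y_\lambda-y_0$, whose lowest weight part is $\hbar\partial+m\rho_i\zeta$. The lowest weight part of the Taylor series of $P$ at $(u,y_0)$ is a nonzero weighted homogeneous polynomial. At $\hbar_i=1$ it becomes a nonzero differential operator with polynomial coefficients that annihilates $\varphi_m$. Lemma~\ref{lem:PII} gives $m\in\bZ$.

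For the second assertion we may assume that $m>0$, changing the sign of $\beta$ if necessary. Put $\psi=\psi_++a\psi_-$. Let $F$ be a homogeneous polynomial of degree $m$ in two variables over $\bC[[x-u,\hbar]]$, and write
\[
e^{S_\nu/\hbar}F(\psi,\hbar\psi')=\sum_{j=0}^ma^jF^{[j]} .
\]
Then $F^{[j]}$ is a formal WKB series with the graph $y=y_{\lambda-j\beta}$.

We claim that if $F\ne0$, then every $F^{[j]}$ is nonzero. Give the second variable of $F$ the weight $1$ and pass to lowest weight parts. This reduces the claim to the case where $\psi_\pm$ are Airy series and $F$ has polynomial coefficients. In that case $F$ defines a nonzero Galois equivariant map on the $m$-th symmetric power of the space of solutions. The differential Galois group of the Airy equation is $SL_2$, so this representation is irreducible and the map is injective. The claim follows.

Apply \eqref{eq:expansion} and \eqref{eq:row} with $k=m$, $\mathfrak m=1$ and all $\epsilon_j=1$; these two formulas do not use integrality of $\alpha$. They show that, up to a constant, $\hbar^M\Psi_\lambda=F^{[0]}$ for some $F\neq0$. We have $\hbar^2\psi''=A_1\psi+A_2\hbar\psi'$ with regular coefficients $A_1=y_{\beta/2}^2+O(\hbar)$ and $A_2=O(\hbar)$. Hence $y-y_0$ acts on the polynomials $F$ and raises their weight. Consequently there is a polynomial $\widetilde F$ of the same kind with $PF^{[j]}=\widetilde F^{[j]}$ for all $j$. Since $\widetilde F^{[0]}=0$, the claim gives $\widetilde F=0$. So $P$ kills all the nonzero series $F^{[j]}$, and $P_0$ vanishes on their graphs.

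\section{Charges in terms of K3 surfaces}\label{sec:K3}

We return to the variety $X$ and verify the hypotheses of Theorem~\ref{thm:criterion}(a). Now $H=H^*(X,\bC)$, and $U$ is the quantum multiplication by $c_1=c_1(X)$. Since $X$ is Fano, the classes $C_{g,k}$ are polynomial in $q$.

\subsection{The charge of $\Psi$}

\begin{lemma}\label{lem:alpha}
Up to a constant, $\Psi=\Psi_\alpha$ for a charge $\alpha$ such that $I_\alpha\ne0$ and $I_\alpha=O(x^{-(n+1)/2})$ at infinity. In particular $(\alpha|\alpha)=0$.
\end{lemma}

\begin{proof}
Put $M_0=1$ and $(M_{l+1}a,a')=\la\tau_l(a)\tau_0(a')\ra_{0,2}$. Define
\[
I_\alpha=\sum_{l\ge0}t_l(x)\,M_l\,\omega .
\]
Let $\mathfrak d$ multiply the coefficient of $q^d$ by $c_1\cdot d$. The dimension constraint gives $xI_\alpha'=(\theta-\half)I_\alpha-\mathfrak dI_\alpha$. Since $c_1\cup\omega=0$, the divisor equation and the genus zero topological recursion relation give $\mathfrak dM_{l+1}\omega=UM_l\omega$. Hence $\mathfrak dI_\alpha=-UI_\alpha'$, and $I_\alpha$ solves \eqref{eq:ODE}. It converges for large $x$, because infinity is a regular singular point.

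Let $y_\alpha$ be the derivative of the coefficient of $1/\hbar$ in $\log\Psi$. The string equation gives $y_\alpha'=(I_\alpha,\one)$. The standard identity
\[
\la\tau_{k-1}(\omega)\tau_l(\omega)\ra_{0,2}+\la\tau_k(\omega)\tau_{l-1}(\omega)\ra_{0,2}=(M_k\omega,M_l\omega)
\]
shows that the $(0,2)$ term of $\log\Psi$ has the derivative $-\half(I_\alpha,I_\alpha)$. This agrees with \eqref{eq:transport}. In the stable terms, the ancestor-descendant formula \cite{KM,Giv01} replaces the insertion $\sum_bt_bz^b\omega$ by
\[
\Big[\sum_lM_lz^{-l}\sum_bt_bz^b\omega\Big]_+=\sum_{k,l}z^kt_{k+l}M_l\omega=f_\alpha .\qedhere
\]
\end{proof}

\subsection{Some results from mirror symmetry}

We use two consequences of the toric mirror theorem \cite{Giv98,Iri}. First, with $\CT$ denoting the constant term,
\begin{equation}\label{eq:period}
\la\tau_{m-2}(\omega)\ra_{0,1}=\frac{\CT(W_0^m)}{m!},\qquad m\ge2 .
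\end{equation}
Second, the quantum connection is isomorphic to the Gauss-Manin system of $W_0$, with $\one$ corresponding to the invariant volume form and the Poincar\'e pairing to the residue pairing. The eigenvalues of $U$ are thus the critical values of $W$. When they are distinct, the critical points are nondegenerate, and the stationary phase expansion on a suitably oriented thimble $\Gamma_i$ is
\begin{equation}\label{eq:thimble}
(2\pi z)^{-3/2}\int_{\Gamma_i}e^{-(W-u_i)/z}\,\Omega\sim\big(R(-z)e_i,\one\big).
\end{equation}
For $n=2$, the extra variable $w_3$ contributes only a Gaussian factor to the integral.

For generic $q$ the critical points are nondegenerate \cite{Iri}. The derivatives $\partial u_i/\partial a_j=w^{r_j}$ determine the critical point, so the critical values are generically distinct. For $\bP^n$ they are the numbers $(n+1)q^{1/(n+1)}$.

The Newton polytope of $W_0$ is reflexive, and its proper faces are unimodular simplices. So $x-W_0$ is nondegenerate on every proper face, for all $x$. Let $\widehat X$ be a crepant toric resolution of the projective toric variety of this polytope. The closure $C_x\subset\widehat X$ of $\{W_0=x\}$ is an anticanonical divisor transversal to the toric boundary \cite{Bat}.

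For $n=3$ we set $Y_x=C_x$. For $n=2$ we take the double cover of $\widehat X$ branched along $C_x$ and the boundary. We resolve its nodes over the boundary, which do not move with $x$, and call the result $Y_x$. In both cases $Y_x$ is a K3 surface for $x\ne u_i$, it has a single node for $x=u_i$, and $\Omega/dW$ trivializes its canonical bundle. The pull-back $\kappa$ of $-K_{\widehat X}$ is supported at infinity, and $\kappa^2>0$.

Let $v_i\in H_2(Y_x,\bZ)$, $x\in B$, be the vanishing cycle at $u_i$. By \eqref{eq:beta},
\[
\int_{u_i}^{\infty}e^{-(x-u_i)/z}\,y_{\beta_i}\,dx\sim\sqrt{2\pi}\,z^{3/2}\big(R(-z)e_i,\one\big).
\]
A thimble is swept out by vanishing cycles, so comparison with \eqref{eq:thimble} gives
\begin{equation}\label{eq:ybeta}
y_{\beta_i}=y_{v_i}.
\end{equation}
From \eqref{eq:tb}, \eqref{eq:period} and the binomial series we obtain
\begin{equation}\label{eq:yalpha}
y_\alpha=2\pi\CT\frac{1}{\sqrt{2(x-W_0)}}\quad(n=2),\qquad y_\alpha=2\pi\CT\frac1{x-W_0}\quad(n=3).
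\end{equation}

We now define the torus $T$ for large $x$. For $n=2$ it is given by $|w_1|=|w_2|=1$ and $w_3=\sqrt{2(x-W_0)}$.

For $n=3$, choose a linear function $l$ with $l(r_1)=1>l(r_j)$ for $j\ne1$, and coordinates with $w^{r_1}=w_1$. Fix $|w_2|=|x|^{l(0,1,0)}$ and $|w_3|=|x|^{l(0,0,1)}$. On the annulus $|x|/2\le|a_1w_1|\le2|x|$ the other monomials of $W$ are $o(|x|)$. So the equation $W=x$ has exactly one root $w_1$ there, and these roots form $T$. The integral of $\Omega/(x-W)$ over the inner three-torus gives the constant term in \eqref{eq:yalpha}. The integral over the outer one vanishes, since $l$ is negative on all exponents of the expansion there.

With a suitable orientation we get in both cases
\begin{equation}\label{eq:yT}
y_\alpha=y_T ,
\end{equation}
directly for $n=2$ and by the residue theorem for $n=3$. A change of the radii moves $T$ off itself, so $T^2=0$. The classes $T$ and $v_i$ are orthogonal to $\kappa$.

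The Picard-Lefschetz monodromy at $u_i$ is $v\mapsto v+(v\cdot v_i)v_i$. Compare it with \eqref{eq:reflection}, using \eqref{eq:ybeta}, \eqref{eq:yT} and $y_{\beta_i}\ne0$. The result is
\begin{equation}\label{eq:pairings}
(\alpha|\beta_i)=-T\cdot v_i,\qquad(\beta_j|\beta_i)=-v_j\cdot v_i .
\end{equation}
In particular, $\alpha$ is integral.

\begin{lemma}\label{lem:nondeg}
The pairing is nondegenerate on the span $\mathfrak h$ of the solutions $I_{\beta_i}$, and $I_\alpha\in\mathfrak h$.
\end{lemma}

\begin{proof}
The space $\mathfrak h^\perp$ consists of the entire solutions of \eqref{eq:ODE}, and these are polynomials. The leading coefficient of a solution of degree $k$ is an eigenvector of $\theta$ with the eigenvalue $k+\half$. For $n=2$ there are no such eigenvectors, so $\mathfrak h^\perp=0$.

Let $n=3$. A solution $x\one+a$ would satisfy $(\theta-\half)a=-c_1$, which is impossible. Hence $\mathfrak h^\perp$ is the space $H^2(X)$ of constant solutions. On it the pairing is $-\int_Xc_1\cup a\cup a'$, which is nondegenerate by the hard Lefschetz theorem. Finally, $(I_\alpha,(x-U)a)$ tends to zero at infinity, so $I_\alpha$ is orthogonal to $\mathfrak h^\perp$.
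\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1) and (2)}

If $\sum m_iv_i=0$, then the charge $\sum m_i\beta_i$ has $y=0$ by \eqref{eq:ybeta}. It has $I=0$ by \eqref{eq:pairings} and Lemma~\ref{lem:nondeg}. We therefore have a well-defined surjection
\[
T+L\longrightarrow\alpha+Q,\qquad v=T+\sum m_iv_i\longmapsto\lambda=\alpha+\sum m_i\beta_i ,
\]
with $y_\lambda=y_v$ and $\delta(\lambda)=v^2/2$. It follows that $\Sigma_\Lambda=\Sigma$.

To prove local finiteness, fix $x_0\in\bC$ and trivialize the homology of $Y_x$ near $x_0$. If $x_0=u_i$, first pass to the coordinate $\zeta$ and take a simultaneous resolution of the node. We obtain a smooth family of K3 surfaces with a nowhere vanishing holomorphic two-form. The space $\kappa^\perp\subset H_2(Y_x,\bR)$ has signature $(2,19)$, and the real and imaginary parts of the two-form span a positive plane in it. So the intersection form is negative definite on the kernel of $v\mapsto y_v(x_0)$ in $\kappa^\perp$. For large $C$ the quadratic form
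\[
C\,|y_v(x)|^2-v^2
\]
is then positive definite on $\kappa^\perp$, uniformly for $x$ near $x_0$. Hence only finitely many integral $v\in\kappa^\perp$ with $v^2\ge0$ satisfy a given bound on $|y_v(x)|$ at some such $x$. Thus $\Lambda$ is locally finite, and Theorem~\ref{thm:criterion}(a) gives part (1).

For part (2) we first show that the orbit of $I_\alpha$ is infinite. By \eqref{eq:pairings} and Lemma~\ref{lem:nondeg}, the $I_{\beta_i}$ span a real form $\mathfrak h_\bR$ of $\mathfrak h$ that contains $I_\alpha$. Suppose that the orbit $O\subset\mathfrak h_\bR$ is finite. Define a self-adjoint map $E$ of $\mathfrak h_\bR$ by
\[
(E\mu|\mu)=\sum_{\lambda\in O}(\lambda|\mu)^2 .
\]
It commutes with the reflections, so each $I_{\beta_i}$ is an eigenvector with a nonnegative eigenvalue. The pairing is positive definite on the sum of the eigenspaces with positive eigenvalues. This sum contains $I_\alpha$, because $I_\alpha$ is orthogonal to the kernel of $E$. But $I_\alpha\ne0$ and $(\alpha|\alpha)=0$, a contradiction.

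By local finiteness, the infinite orbit gives infinitely many distinct graphs. The function $P_0\ne0$ vanishes on all of them, so it is not a polynomial in $y$. Moreover, $I_\lambda$ is determined by the integers $m=(\lambda|\beta_i)$, so these are unbounded on the orbit. By Theorem~\ref{thm:criterion}(b), $P_0$ vanishes on the graphs attached to $\lambda-j\beta_i$ for $j$ between $0$ and $m$. The corresponding classes have $v^2=2j(m-j)$, which is unbounded. This proves part (2).

\section{Projective spaces}\label{sec:Pn}

We finish by making the curves of $\bP^2$ and $\bP^3$ explicit and comparing them with that of $\bP^1$. Let $q=1$. Formula \eqref{eq:yalpha} and Clausen's identity give
\begin{align*}
y_T&=2\pi\sum_{d\ge0}\frac{(6d-1)!!}{(d!)^3\,(2x)^{3d+1/2}}=\frac{2\pi}{\sqrt{2x}}\;{}_2F_1\Big(\tfrac1{12},\tfrac5{12};1;\tfrac{27}{x^3}\Big)^2&&(n=2),\\
y_T&=2\pi\sum_{d\ge0}\frac{(4d)!}{(d!)^4\,x^{4d+1}}=\frac{2\pi}{x}\;{}_2F_1\Big(\tfrac18,\tfrac38;1;\tfrac{256}{x^4}\Big)^2&&(n=3).
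\end{align*}
The classical formula ${}_2F_1(\frac1{12},\frac5{12};1;1728/j)^4=E_4$ turns the first line into \eqref{eq:modular}. Modular expressions for the periods of $\bP^2$ also appear in \cite{Mil19}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
By the proof of Lemma~\ref{lem:alpha}, the rescaled wave function is $\Psi_{c\alpha}$. For $c\in\bZ$ the proof of part (1) applies with $cT$ in place of $T$.

For the converse, Stirling's formula shows that the $d$-th term of either series, evaluated at $x=n+1$, is asymptotic to $d^{-3/2}/\sqrt{2\pi(n+1)}$. Hence the singular part of $y_\alpha$ at $u=n+1$ begins with
\[
-\sqrt{\frac{2(x-u)}{n+1}}=-\frac{\zeta}{\sqrt{n+1}} .
\]
For this eigenvalue $\rho_i^2=1/(n+1)$. By \eqref{eq:beta}, the branch of $\alpha$ obtained by continuation along the real axis has the pairing $\pm1$ with $\beta_i$. If a nonzero operator annihilates $\Psi_{c\alpha}$, then $c\in\bZ$ by Theorem~\ref{thm:criterion}(b).
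\end{proof}

For $\bP^1$, the wave function of \cite{DMNPS} has the charge $\pm\beta_1/2$. The term $-\tau_0(1)/2$ in their insertion is what makes this charge orthogonal to the constant solution of \eqref{eq:ODE}. The set $\Lambda$ consists of the branches of $y=\operatorname{arccosh}(x/2)$. All of them have $\delta=0$, and all their pairings with the $\beta_i$ are $\pm1$. No derived wave function of positive level occurs, and $\Sigma_\Lambda$ is the zero locus of the symbol of \eqref{eq:P1}.

For $n\ge4$ the relevant periods belong to Hodge structures of weight at least four. The intersection form on the kernel of a single period is then indefinite, and the argument of Section~\ref{sec:K3} no longer applies. By Theorem~\ref{thm:criterion}(b), a quantum curve for $\bP^n$ can exist only if the graphs of the functions $y_{\lambda-j\beta_i}$ lie on a closed analytic curve. We leave open whether they do.

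\begin{thebibliography}{99}

\bibitem{ADKMV} M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no, C.~Vafa, \emph{Topological strings and integrable hierarchies}, Comm. Math. Phys. \textbf{261} (2006).

\bibitem{BM} B.~Bakalov, T.~Milanov, \emph{$\mathcal W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. \textbf{149} (2013).

\bibitem{Bat} V.~Batyrev, \emph{Dual polyhedra and mirror symmetry for Calabi-Yau hypersurfaces in toric varieties}, J. Algebraic Geom. \textbf{3} (1994).

\bibitem{BE} V.~Bouchard, B.~Eynard, \emph{Reconstructing WKB from topological recursion}, J. \'Ec. polytech. Math. \textbf{4} (2017).

\bibitem{Bri} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem{Dub} B.~Dubrovin, \emph{Painlev\'e transcendents in two-dimensional topological field theory}, in: The Painlev\'e property, Springer, 1999.

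\bibitem{DYZ} B.~Dubrovin, D.~Yang, D.~Zagier, \emph{Gromov-Witten invariants of the Riemann sphere}, Pure Appl. Math. Q. \textbf{16} (2020).

\bibitem{DMNPS} P.~Dunin-Barkowski, M.~Mulase, P.~Norbury, A.~Popolitov, S.~Shadrin, \emph{Quantum spectral curve for the Gromov-Witten theory of the complex projective line}, J. Reine Angew. Math. \textbf{726} (2017), arXiv:1312.5336.

\bibitem{DNOPS} P.~Dunin-Barkowski, P.~Norbury, N.~Orantin, A.~Popolitov, S.~Shadrin, \emph{Dubrovin's superpotential as a global spectral curve}, J. Inst. Math. Jussieu \textbf{18} (2019).

\bibitem{EHX} T.~Eguchi, K.~Hori, C.-S.~Xiong, \emph{Gravitational quantum cohomology}, arXiv:hep-th/9605225.

\bibitem{EGMO} B.~Eynard, E.~Garcia-Failde, O.~Marchal, N.~Orantin, \emph{Quantization of classical spectral curves via topological recursion}, Comm. Math. Phys. \textbf{405} (2024).

\bibitem{FW} P.~Forrester, N.~Witte, \emph{Application of the $\tau$-function theory of Painlev\'e equations to random matrices: PIV, PII and the GUE}, Comm. Math. Phys. \textbf{219} (2001).

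\bibitem{FIMS} H.~Fuji, K.~Iwaki, M.~Manabe, I.~Satake, \emph{Reconstructing GKZ via topological recursion}, arXiv:1708.09365.

\bibitem{Giv98} A.~Givental, \emph{A mirror theorem for toric complete intersections}, in: Topological field theory, primitive forms and related topics, Progr. Math. \textbf{160}, 1998.

\bibitem{Giv01} A.~Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001).

\bibitem{Giv03} A.~Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{GS} S.~Gukov, P.~Su{\l}kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012), no.~2, 070.

\bibitem{GZ} S.~Guo, Q.~Zhang, \emph{Canonical quantum curve I}, arXiv:2611.00997.

\bibitem{Iri} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009).

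\bibitem{KS} M.~Kashiwara, P.~Schapira, \emph{Deformation quantization modules}, Ast\'erisque \textbf{345} (2012).

\bibitem{Kon} M.~Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992).

\bibitem{KM} M.~Kontsevich, Yu.~Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. \textbf{196} (1998).

\bibitem{Mil14} T.~Milanov, \emph{The Eynard-Orantin recursion for the total ancestor potential}, Duke Math. J. \textbf{163} (2014).

\bibitem{Mil15} T.~Milanov, \emph{The phase factors in singularity theory}, arXiv:1502.07444.

\bibitem{Mil19} T.~Milanov, \emph{The period map for quantum cohomology of $\bP^2$}, Adv. Math. \textbf{351} (2019).

\bibitem{Oka} K.~Okamoto, \emph{Studies on the Painlev\'e equations III}, Math. Ann. \textbf{275} (1986).

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015).

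\bibitem{Tel} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012).

\bibitem{UW} H.~Umemura, H.~Watanabe, \emph{Solutions of the second and fourth Painlev\'e equations I}, Nagoya Math. J. \textbf{148} (1997).

\bibitem{Wel} Q.~Weller, \emph{Topological recursion on spectral curves with infinite ramification loci}, arXiv:2609.00517.

\end{thebibliography}

\end{document}
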